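\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\title{A short proof of the analyticity of\\
$\operatorname{Sine}_\beta$ pair correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

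\begin{abstract}
Li, Qu, Valk\'o and Vir\'ag showed that the $\operatorname{Sine}_\beta$
pair correlation is holomorphic in $\beta$ on the right half-plane.
We give a short, elementary proof. The new step is an energy estimate for
twisted differences of the phase moments, which gives rapid Fourier decay
for real and complex $\beta$ at once.
\end{abstract}

\section{Introduction}
Write $\Xi_\beta$ for the $\operatorname{Sine}_\beta$ process with intensity
$1/(2\pi)$. A pair correlation function for $\Xi_\beta$ is a function
$\rho_\beta$ such that every Borel $F\ge0$ of compact support satisfies
\[
 \E\sum_{\substack{x,y\in\Xi_\beta\\x\ne y}}F(x,y)
 =\int_{\R^2}F(x,y)\rho_\beta(x,y)\,dx\,dy .
\]
Put $\Omega=\{\beta\in\C:\Ree\beta>0\}$. We give a new proof of the main
theorem of \citet{LQVV26}.

\begin{theorem}[Analyticity in the inverse temperature]\label{thm:main}
There is a jointly continuous function $R:\Omega\times(0,\infty)\to\C$,
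holomorphic in its first variable, such that for every real $\beta>0$,
\[
 \rho_\beta(x,y)=R(\beta,|x-y|),\qquad x\ne y,
\]
is a version of the pair correlation function of $\Xi_\beta$.
\end{theorem}

Exact formulas for $\rho_\beta$ are classical at $\beta=1$ and at even
integers; see \citet{Forrester10}. For general $\beta>0$, \citet{QV25}
expressed $\rho_\beta$ through a diffusion and showed that it is continuous
in $\beta$. \citet{AN26} found formulas for correlations of all orders, and
\citet{Fang26} proved joint continuity in the separation and real $\beta>0$.
\citet{Assiotis26} determined the leading behavior at large separation.
His argument uses rapid decay of related Fourier moments at real $\beta$,
obtained by Gaussian integration by parts, and a holomorphic continuation of
the leading amplitude. To our knowledge, the only earlier proof of
Theorem~\ref{thm:main} is that of \citet{LQVV26}.

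Like that proof, ours starts from the phase diffusion of \citet{KS09}.
Let $Z$ be a complex Brownian motion whose real and imaginary parts are
independent and standard. For $\beta>0$, let $\alpha$ be the nonnegative
solution of
\begin{equation}\label{eq:phase}
 d\alpha_\lambda=d\lambda+\frac{2}{\sqrt{\beta\lambda}}
   \Imm\!\left[(e^{\ii\alpha_\lambda}-1)\,dZ_\lambda\right],
 \qquad \E\alpha_\lambda=\lambda,\qquad\lambda>0 .
\end{equation}
Here the separation $\lambda$ plays the role of time. Throughout, we write
\[
 \kappa=\frac2\beta,\qquad \kk=\sqrt{1+k^2},\qquad
 \nabla z_k=z_{k+1}-z_k,\qquad \Delta z_k=z_{k+1}-2z_k+z_{k-1},
\]
and a prime denotes $\partial_\lambda$. By It\^o's formula, the Fourier
moments $q_k(\beta,\lambda)=\E e^{\ii k\alpha_\lambda}$ solve
\begin{equation}\label{eq:ode}
 q_k'=\ii kq_k+\frac\kappa\lambda\,k^2\Delta q_k,\qquad k\in\Z,
\end{equation}
a system that appears in \citet{QV25}. The next two statements are due to
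\citet{LQVV26}; we prove both below.

\begin{theorem}[Pair correlation as a sum of moments]\label{thm:pair}
For real $\beta>0$, the process $\Xi_\beta$ has the pair correlation function
\begin{equation}\label{eq:pair}
 \rho_\beta(x,y)=\frac1{4\pi^2}\sum_{k\in\Z}q_k(\beta,|x-y|),\qquad x\ne y .
\end{equation}
\end{theorem}

\begin{proposition}[Continuation of the moments]\label{prop:holo}
There are continuous functions $Q_k$, $k\in\Z$, on $\Omega\times(0,\infty)$
that are holomorphic in $\beta$, solve \eqref{eq:ode} in $\lambda$, equal
$q_k$ for real $\beta$, and satisfy
\begin{equation}\label{eq:linear}
 |Q_k(\beta,\lambda)|\le\frac{2|\beta|}{\Ree\beta}\,\kk .
\end{equation}
\end{proposition}

The main difficulty is to sum the $Q_k$. Our contribution is to show that
their decay follows from the system \eqref{eq:ode} and the crude bound
\eqref{eq:linear} alone.

\begin{proposition}[Linear growth implies rapid decay]\label{prop:decay}
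Let $K\subset\Omega$ and $L\subset(0,\infty)$ be compact, and let $A>0$ and
$m\in\mathbb N$. There is a constant $C=C(K,L,A,m)$ with the following
property. If $\beta\in K$ and $q$ is any solution of \eqref{eq:ode} on
$(0,\infty)$ with $|q_k(\lambda)|\le A\kk$ for all $k$ and $\lambda$, then
\[
 |q_k(\lambda)|\le C\kk^{-m},\qquad k\in\Z,\quad\lambda\in L .
\]
\end{proposition}

The proof uses the \emph{twisted difference}
\begin{equation}\label{eq:twist}
 u_k(\lambda)=e^{\ii(s-\lambda)}q_{k+1}(\lambda)-q_k(\lambda),
 \qquad\lambda\ge s .
\end{equation}
An energy estimate shows that at most times $s$, the sequence $\nabla q(s)$
decays faster than $q$ by one power of $k$. The twisted difference starts
from $\nabla q(s)$ and solves \eqref{eq:ode} up to a controlled error, so
the same estimate shows that it keeps this extra power. Subtracting the
twisted differences for two values of $s$ leaves a nonzero multiple of
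$q_{k+1}$. Thus $q$ itself has gained a power, and the step can be repeated.

The twisted difference is a lattice analogue of the vector fields commuting
with transport that are used for kinetic and advection--diffusion equations;
see \citet{CZ19} and \citet{CDG22}. Recovering a missing derivative from two
time-dependent vector fields is also a known device there; see
\citet{XX23} and the references in it.

Proposition~\ref{prop:decay} replaces several steps of \citet{LQVV26}:
the random walk representation, its Brownian limit, the coupling and exit
estimates, and the transfer to complex $\beta$ by harmonic measure.
We also avoid the spectral weights and counting tail bounds used there for
Theorem~\ref{thm:pair}. In their place we prove and differentiate a variance
formula, which that paper records in a remark. We keep its energy bound based
on Hardy's inequality, and use it for uniqueness as well as existence.
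The only facts about $\operatorname{Sine}_\beta$ that we quote are those in
Proposition~\ref{prop:ks}.

Section~\ref{sec:prelim} contains these facts and derives \eqref{eq:ode}.
Section~\ref{sec:decay} proves Proposition~\ref{prop:decay}.
Theorem~\ref{thm:pair} and Proposition~\ref{prop:holo} are proved in
Sections~\ref{sec:pair} and~\ref{sec:holo}, and
Section~\ref{sec:end} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{The phase and the counting function}

\begin{proposition}[The Killip--Stoiciu representation]\label{prop:ks}
For $\beta>0$, equation \eqref{eq:phase} has a unique nonnegative solution.
The process $\Xi_\beta$ is simple and translation invariant. If $V$ is
uniform on $[0,1)$ and independent of $Z$, then for each $\lambda>0$,
\begin{equation}\label{eq:count}
 \Xi_\beta((0,\lambda])\stackrel d=
 \left\lfloor\frac{\alpha_\lambda}{2\pi}+V\right\rfloor .
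\end{equation}
\end{proposition}

In \citet[Proposition~4.5]{KS09}, equation \eqref{eq:phase} is solved with
time variable $t$, drift $x\,dt$ and mean $xt$. The solution is called
$\Psi(t;x)$, so $\alpha_\lambda=\Psi(\lambda;1)$. The point process is the
preimage of an independent uniform translate of $2\pi\Z$ under the
increasing function $x\mapsto\Psi(1;x)$, which vanishes at zero
\citep[Definition~1.10 and Section~4]{KS09}; see also
\citet[Corollary~51]{VV22}. This gives \eqref{eq:count}, because
$\Psi(1;\lambda)\stackrel d=\Psi(\lambda;1)$ by Brownian scaling.
\citet{Nakano14} and \citet{VV17} identified this point process with the
$\operatorname{Sine}_\beta$ process of \citet{VV09}.

\begin{lemma}[Moments of the phase]\label{lem:moments}
For real $\beta>0$, the moments $q_k=\E e^{\ii k\alpha_\lambda}$ solve
\eqref{eq:ode} on $(0,\infty)$, and
\begin{equation}\label{eq:second}
 \E\alpha_\lambda^2=\lambda^2
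   +4\kappa\int_0^\lambda\frac{1-\Ree q_1(s)}{s}\,ds<\infty .
\end{equation}
\end{lemma}
\begin{proof}
The quadratic variation of $\alpha$ grows at rate
$4\kappa(1-\cos\alpha_\lambda)/\lambda$. By It\^o's formula,
$e^{\ii k\alpha_\lambda}$ has drift
\[
 \Bigl[\ii k+\frac\kappa\lambda k^2
   \bigl(e^{\ii\alpha_\lambda}-2+e^{-\ii\alpha_\lambda}\bigr)\Bigr]
 e^{\ii k\alpha_\lambda},
\]
and its noise coefficient is bounded on compact subsets of $(0,\infty)$.
Taking expectations gives \eqref{eq:ode}.

For $X_\lambda=\alpha_\lambda-\lambda$ and $0<\varepsilon<\lambda$, the
It\^o isometry gives
\[
 \E(X_\lambda-X_\varepsilon)^2
 =4\kappa\int_\varepsilon^\lambda\frac{1-\Ree q_1(s)}{s}\,ds .
\]
The integrand lies in $[0,1]$, since $\E(1-\cos\alpha_s)\le\E\alpha_s=s$.
Hence $X_\varepsilon$ converges in $L^2$ as $\varepsilon\downarrow0$.
The limit is zero because $\E|X_\varepsilon|\le2\varepsilon$, and
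\eqref{eq:second} follows.
\end{proof}

\subsection{Analytic tools}
For a sequence $z=(z_k)_{k\in\Z}$ and an integer $m$, put
\[
 \|z\|_m^2=\sum_{k\in\Z}\kk^{2m}|z_k|^2\in[0,\infty].
\]
Shifting the index by one changes this norm by at most a factor depending
on $m$. On the half-line we use Hardy's inequality
\citep[Theorem~326]{HLP52}: for all $z_1,z_2,\ldots\in\C$,
\begin{equation}\label{eq:hardy}
 \sum_{k\ge1}\frac{|z_k|^2}{k^2}
 \le4\Bigl(|z_1|^2+\sum_{k\ge1}|\nabla z_k|^2\Bigr).
\end{equation}

\section{Fourier decay from twisted differences}\label{sec:decay}
We begin with the standard energy estimate for \eqref{eq:ode}, allowing the
error term that the twist will produce.

\begin{lemma}[Weighted energy estimate]\label{lem:weighted}
Let $K\subset\Omega$ and $L\subset(0,\infty)$ be compact, and let $m\ge-2$
be an integer. Let $\beta\in K$ and $[s,t]\subset L$. Suppose that
$u_k,y_k\in C^1([s,t])$ are $O(\kk)$ uniformly on $[s,t]$, and that
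\begin{equation}\label{eq:forced}
 u_k'=\ii ku_k+\frac\kappa\lambda
      \bigl(k^2\Delta u_k+(2k+1)\Delta y_k\bigr),\qquad k\in\Z .
\end{equation}
Then, with $C$ depending only on $K,L,m$,
\begin{equation}\label{eq:weighted}
 \|u(t)\|_m^2+\int_s^t\|\nabla u\|_{m+1}^2\,d\lambda
 \le C\Bigl(\|u(s)\|_m^2+\int_s^t\|\nabla y\|_m^2\,d\lambda\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
To keep all sums finite, we use the weights
$w_k=\kk^{-6}\min(\kk,N)^{2m+6}$, which increase to $\kk^{2m}$ as
$N\to\infty$. As a function of $\log\kk$, the quantity $\log w_k$ is
Lipschitz uniformly in $N$. Therefore
\begin{equation}\label{eq:slow}
 |w_{k\pm1}-w_k|\le Cw_k/\kk .
\end{equation}
Here and in the estimates below, constants depend only on $K,L,m$. Set
\[
 \cE=\sum_kw_k|u_k|^2,\qquad
 \cD=\sum_kw_k\kk^2|\nabla u_k|^2,\qquad
 \cF=\sum_kw_k|\nabla y_k|^2 .
\]
For fixed $N$, the terms of every series in this proof are bounded by a
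multiple of $\kk^{-2}$, uniformly on $[s,t]$. We may thus differentiate
termwise and sum by parts. The term $\ii ku_k$ does not change $|u_k|$, so
\[
 \frac\lambda2\cE'
 =-\Ree\Bigl[\kappa\sum_k\Bigl(\nabla(k^2w_k\bar u_k)\,\nabla u_k
      +\nabla\bigl((2k+1)w_k\bar u_k\bigr)\,\nabla y_k\Bigr)\Bigr].
\]
The product rule $\nabla(a_kb_k)=a_k\nabla b_k+b_{k+1}\nabla a_k$ and
\eqref{eq:slow} give
\begin{align*}
 \nabla(k^2w_k\bar u_k)
   &=k^2w_k\nabla\bar u_k+O\bigl(\kk w_k|u_{k+1}|\bigr),\\
 \nabla\bigl((2k+1)w_k\bar u_k\bigr)
   &=O\bigl(\kk w_k|\nabla u_k|+w_k|u_{k+1}|\bigr).
\end{align*}
By \eqref{eq:slow} we also have $\sum_kw_k|u_{k+1}|^2\le C\cE$. Since
$k^2=\kk^2-1$, it follows that $\sum_kk^2w_k|\nabla u_k|^2\ge\cD-C\cE$.
The Cauchy--Schwarz inequality now yields
\begin{align*}
 \frac\lambda2\cE'
 &\le-(\Ree\kappa)\cD
    +C\bigl(\cE+\sqrt{\cD\cE}+\sqrt{\cD\cF}+\sqrt{\cE\cF}\bigr)\\
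 &\le-\tfrac12(\Ree\kappa)\cD+C(\cE+\cF),
\end{align*}
where we used that $\Ree\kappa$ has a positive lower bound on $K$.
By Gronwall's inequality,
\[
 \cE(t)+\int_s^t\cD\,d\lambda\le C\Bigl(\cE(s)+\int_s^t\cF\,d\lambda\Bigr).
\]
Monotone convergence as $N\to\infty$ gives \eqref{eq:weighted}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
We show by induction on $m\ge-2$ that, for every compact
$L\subset(0,\infty)$,
\begin{equation}\label{eq:induction}
 \sup_{\lambda\in L}\|q(\lambda)\|_m\le C(K,L,A,m).
\end{equation}
The case $m=-2$ follows from $|q_k|\le A\kk$. Assume \eqref{eq:induction}
for some $m$ and all $L$. Given $L$, choose $0<\varepsilon<1/2$ with
$L\subset[4\varepsilon,1/\varepsilon]$. Constants below depend only on
$K,\varepsilon,A,m$.

Lemma~\ref{lem:weighted} with $u=q$ and $y=0$ gives
\begin{equation}\label{eq:gradient}
 \int_\varepsilon^{1/\varepsilon}\|\nabla q\|_{m+1}^2\,d\lambda
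 \le C\|q(\varepsilon)\|_m^2\le C .
\end{equation}
Hence there are $s_1\in[\varepsilon,2\varepsilon]$ and
$s_2\in[3\varepsilon,4\varepsilon]$ with $\|\nabla q(s_j)\|_{m+1}\le C$
for $j=1,2$.

Fix $j$ and put $y_k(\lambda)=e^{\ii(s_j-\lambda)}q_{k+1}(\lambda)$.
The exponential lowers the frequency $k+1$ to $k$, so \eqref{eq:ode} becomes
\[
 y_k'=\ii ky_k+\frac\kappa\lambda(k+1)^2\Delta y_k .
\]
Thus the twisted difference $u^{(j)}=y-q$ solves \eqref{eq:forced}.
Moreover, $u^{(j)}(s_j)=\nabla q(s_j)$ and $|\nabla y_k|=|\nabla q_{k+1}|$.
Apply Lemma~\ref{lem:weighted} on $[s_j,\lambda]$ with $m+1$ in place of
$m$. By \eqref{eq:gradient} and the choice of $s_j$, it gives
\[
 \|u^{(j)}(\lambda)\|_{m+1}\le C,\qquad\lambda\in L,\quad j=1,2 .
\]
Finally,
\[
 u_k^{(1)}(\lambda)-u_k^{(2)}(\lambda)
 =(e^{\ii s_1}-e^{\ii s_2})\,e^{-\ii\lambda}q_{k+1}(\lambda).
\]
Since $\varepsilon\le s_2-s_1\le3\varepsilon<\pi$, the first factor has
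modulus at least $2\sin(\varepsilon/2)$. This proves \eqref{eq:induction}
for $m+1$.
\end{proof}

\section{From counting moments to the pair correlation}\label{sec:pair}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $M(\lambda)=\E\bigl[\Xi_\beta((0,\lambda])^2\bigr]$. For a real number
$x$ with fractional part $f$, the variable $\lfloor x+V\rfloor$ has mean $x$
and variance
\[
 f(1-f)=\frac1{\pi^2}\sum_{k\ge1}\frac{1-\cos2\pi kx}{k^2}.
\]
Conditioning on $\alpha_\lambda$ in \eqref{eq:count} and using
\eqref{eq:second}, we obtain
\begin{equation}\label{eq:M}
 \pi^2M(\lambda)=\frac{\lambda^2}4
  +\kappa\int_0^\lambda\frac{1-\Ree q_1(s)}s\,ds
  +\sum_{k\ge1}\frac{1-\Ree q_k(\lambda)}{k^2}.
\end{equation}
Since $|q_k|\le1$, Proposition~\ref{prop:decay} applies. It justifies
termwise differentiation by means of \eqref{eq:ode}, as well as the
telescoping identities
\[
 \sum_{k\ge1}\Delta q_k=1-q_1,\qquad \sum_{k\ge1}k\,\Delta q_k=q_0=1 .
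\]
When we differentiate \eqref{eq:M}, the first identity cancels the
derivative of the integral, leaving
\[
 \pi^2M'=\frac\lambda2+\Imm\sum_{k\ge1}\frac{q_k}k .
\]
Differentiating again and using the second identity and
$q_{-k}=\overline{q_k}$ gives
\begin{equation}\label{eq:M2}
 \pi^2M''=\frac12+\Imm\Bigl(\ii\sum_{k\ge1}q_k+\frac\kappa\lambda\Bigr)
 =\frac12\sum_{k\in\Z}q_k .
\end{equation}
In particular, $M''$ is continuous on $(0,\infty)$.

For $a<b<c<d$, expanding squares and using translation invariance shows that
\begin{align*}
 \E\bigl[\Xi_\beta((a,b])\,\Xi_\beta((c,d])\bigr]
 &=\tfrac12\bigl[M(d-a)+M(c-b)-M(c-a)-M(d-b)\bigr]\\
 &=\int_a^b\!\int_c^d\tfrac12M''(y-x)\,dy\,dx .
\end{align*}
These rectangles determine a locally finite measure on $\{x<y\}$. By
symmetry, $\frac12M''(|x-y|)$ is therefore a pair correlation function, and
\eqref{eq:M2} turns it into \eqref{eq:pair}.
\end{proof}

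\section{Holomorphic continuation of the moments}\label{sec:holo}
We construct $Q_k$ as a limit of solutions of finite systems. The next
estimate is the Hardy energy bound of \citet{LQVV26}, written with a general
boundary value $r_0$. With $r_0=1$ it gives compactness. With $r_0=0$ it
gives uniqueness, in the spirit of \citet[Proposition~16]{QV25}.

\begin{lemma}[Energy bound on the half-line]\label{lem:energy}
Let $\beta\in\Omega$, $a=\Ree\kappa$ and $0<s<t$. Let
$r_k\in C^1([s,t])$, $k\ge0$, with $r_0$ constant and $r_k=O(k^{-2})$
uniformly on $[s,t]$. Suppose that each $r_k$ with $k\ge1$ either satisfies
the $k$th equation of \eqref{eq:ode} or vanishes identically. Then
$h=\sum_{k\ge1}|r_k|^2/k^2$ satisfies
\begin{equation}\label{eq:energy}
 h(t)\le(s/t)^{a/4}h(s)+\frac{4|\beta|^2}{(\Ree\beta)^2}\,|r_0|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $D=|r_1|^2+\sum_{k\ge1}|\nabla r_k|^2$. Differentiating termwise and
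summing by parts,
\[
 \lambda h'=2\Ree\Bigl[\kappa\sum_{k\ge1}\bar r_k\Delta r_k\Bigr]
 =-2aD+2\Ree(\kappa r_0\bar r_1)
 \le-aD+\frac{|\kappa r_0|^2}a ,
\]
where the last step uses $|r_1|^2\le D$. By \eqref{eq:hardy} we have
$D\ge h/4$, so
\[
 (\lambda^{a/4}h)'\le\lambda^{a/4-1}|\kappa r_0|^2/a .
\]
Integrate over $[s,t]$ and note that $|\kappa|/a=|\beta|/\Ree\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holo}]
For $n\ge1$, set $Q_0^{(n)}=1$ and $Q_k^{(n)}=0$ for $k>n$. Let
$Q_1^{(n)},\ldots,Q_n^{(n)}$ solve the equations $k=1,\ldots,n$ of
\eqref{eq:ode} on $[1/n,\infty)$, starting from zero at $\lambda=1/n$.
This is a finite linear system with coefficients holomorphic in
$\beta\in\Omega$, so its solution is holomorphic in $\beta$.
Lemma~\ref{lem:energy} with $s=1/n$ gives
\begin{equation}\label{eq:uniform}
 \sum_{k\ge1}\frac{|Q_k^{(n)}(\beta,\lambda)|^2}{k^2}
 \le\frac{4|\beta|^2}{(\Ree\beta)^2},\qquad\lambda\ge1/n .
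\end{equation}
Thus, for fixed $k$, the functions $Q_k^{(n)}$ are bounded on each compact
subset of $\Omega\times(0,\infty)$, uniformly for large $n$. The same holds
for their $\lambda$-derivatives by \eqref{eq:ode}, and for their
$\beta$-derivatives by Cauchy's estimate. The Arzel\`a--Ascoli theorem and
a diagonal argument give a subsequence along which every $Q_k^{(n)}$
converges locally uniformly.

The limits $Q_k$, $k\ge0$, are jointly continuous and holomorphic in $\beta$.
They satisfy \eqref{eq:uniform} for all $\lambda>0$ by Fatou's lemma, and
they solve \eqref{eq:ode}, as its integrated form passes to the limit.
Setting $Q_{-k}(\beta,\lambda)=\overline{Q_k(\bar\beta,\lambda)}$ extends
them to a solution indexed by $\Z$ that has the same regularity and
satisfies \eqref{eq:linear}.

It remains to show that $r=Q-q$ vanishes for real $\beta>0$. This sequence
solves \eqref{eq:ode}, has $r_0=0$, and decays rapidly by
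Proposition~\ref{prop:decay}. Its energy $h$ is bounded on $(0,\infty)$,
by \eqref{eq:uniform} for $Q$ and the bound $|q_k|\le1$. Letting
$s\downarrow0$ in \eqref{eq:energy} gives $h(t)=0$ for every $t>0$. Hence
$Q_k=q_k$ for $k\ge0$, and by conjugation for all $k$.
\end{proof}

\section{Summation and completion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\begin{equation}\label{eq:R}
 R(\beta,\lambda)=\frac1{4\pi^2}\sum_{k\in\Z}Q_k(\beta,\lambda).
\end{equation}
Let $K\subset\Omega$ and $L\subset(0,\infty)$ be compact. By
Proposition~\ref{prop:holo}, we may apply Proposition~\ref{prop:decay} to
$Q(\beta,\cdot)$ with $A=2\max_{\beta\in K}|\beta|/\Ree\beta$ and $m=2$.
The series therefore converges uniformly on $K\times L$. Its terms are
jointly continuous and holomorphic in $\beta$, and hence so is $R$. For real
$\beta>0$ we have $Q_k=q_k$, and Theorem~\ref{thm:pair} shows that
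$R(\beta,|x-y|)$ is a pair correlation function of $\Xi_\beta$.
\end{proof}

\begin{remark}[Smoothness and the rate of decay]
Repeated differentiation of \eqref{eq:ode} expresses $\partial_\lambda^jQ_k$
as a linear combination of $Q_{k-j},\ldots,Q_{k+j}$ with coefficients
polynomial in $k$, $\kappa$ and $1/\lambda$. By Proposition~\ref{prop:decay},
$R$ is thus smooth in $\lambda>0$, and each $\lambda$-derivative is
holomorphic in $\beta$. The longer argument of \citet{LQVV26} gives the
sharper rate $Q_k=O(e^{-c|k|^{1/3}})$. We do not recover that rate, and
Theorem~\ref{thm:main} does not need it.
\end{remark}

\medskip
\noindent\textbf{AI use.} This paper, including its proofs, was written by
the AI model Claude.

\setlength{\bibsep}{3pt}
\begin{thebibliography}{99}

\bibitem[Assiotis(2026)]{Assiotis26}
T.~Assiotis (2026).
\newblock BKT transition for $\operatorname{Sine}_\beta$.
\newblock arXiv:2610.13484.

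\bibitem[Assiotis and Najnudel(2026)]{AN26}
T.~Assiotis and J.~Najnudel (2026).
\newblock Moments of C$\beta$E field partition function,
$\operatorname{Sine}_\beta$ correlations and stochastic zeta.
\newblock arXiv:2602.08739.

\bibitem[Coti Zelati(2019)]{CZ19}
M.~Coti Zelati (2019).
\newblock Stable mixing estimates in the infinite P\'eclet number limit.
\newblock arXiv:1909.01310.

\bibitem[Coti Zelati, Dietert and G\'erard-Varet(2022)]{CDG22}
M.~Coti Zelati, H.~Dietert and D.~G\'erard-Varet (2022).
\newblock Orientation mixing in active suspensions.
\newblock arXiv:2207.08431.

\bibitem[Fang(2026)]{Fang26}
W.~Fang (2026).
\newblock Joint continuity and Selberg--ODE equivalence for the
$\operatorname{Sine}_\beta$ pair correlation function.
\newblock arXiv:2609.17596.

\bibitem[Forrester(2010)]{Forrester10}
P.~J.~Forrester (2010).
\newblock \emph{Log-Gases and Random Matrices}.
\newblock Princeton University Press.

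\bibitem[Hardy, Littlewood and P\'olya(1952)]{HLP52}
G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya (1952).
\newblock \emph{Inequalities}, second edition.
\newblock Cambridge University Press.

\bibitem[Killip and Stoiciu(2009)]{KS09}
R.~Killip and M.~Stoiciu (2009).
\newblock Eigenvalue statistics for CMV matrices: From Poisson to clock via
random matrix ensembles.
\newblock \emph{Duke Mathematical Journal} \textbf{146}, 361--399.

\bibitem[Li et~al.(2026)]{LQVV26}
Y.~Li, Y.~Qu, B.~Valk\'o and B.~Vir\'ag (2026).
\newblock Analyticity of $\operatorname{Sine}_\beta$ pair correlations.
\newblock arXiv:2611.26344.

\bibitem[Nakano(2014)]{Nakano14}
F.~Nakano (2014).
\newblock Level statistics for one-dimensional Schr\"odinger operators and
Gaussian beta ensemble.
\newblock \emph{Journal of Statistical Physics} \textbf{156}, 66--93.

\bibitem[Qu and Valk\'o(2025)]{QV25}
Y.~Qu and B.~Valk\'o (2025).
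\newblock On the pair correlation function of the
$\operatorname{Sine}_\beta$ process.
\newblock arXiv:2509.15446v2.

\bibitem[Valk\'o and Vir\'ag(2009)]{VV09}
B.~Valk\'o and B.~Vir\'ag (2009).
\newblock Continuum limits of random matrices and the Brownian carousel.
\newblock \emph{Inventiones Mathematicae} \textbf{177}, 463--508.

\bibitem[Valk\'o and Vir\'ag(2017)]{VV17}
B.~Valk\'o and B.~Vir\'ag (2017).
\newblock The $\operatorname{Sine}_\beta$ operator.
\newblock \emph{Inventiones Mathematicae} \textbf{209}, 275--327.

\bibitem[Valk\'o and Vir\'ag(2022)]{VV22}
B.~Valk\'o and B.~Vir\'ag (2022).
\newblock The many faces of the stochastic zeta function.
\newblock \emph{Geometric and Functional Analysis} \textbf{32}, 1160--1231.

\bibitem[Xu and Xu(2023)]{XX23}
C.-J.~Xu and Y.~Xu (2023).
\newblock The analytic Gelfand--Shilov smoothing effect of the Landau
equation with hard potential.
\newblock arXiv:2311.01855.

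\end{thebibliography}
\end{document}
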